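# Minimality of polyharmonic submanifolds with constant mean curvature or proper immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every constant mean curvature (CMC) triharmonic hypersurface of $\mathbb R^{n+1}$ is minimal, removing the multiplicity and dimension restrictions of Fu and Yang. For every order $k$, we prove the same for complete CMC $k$-harmonic hypersurfaces, and for CMC $k$-harmonic surfaces in $\mathbb R^3$ without completeness. We also prove that every properly immersed $k$-harmonic submanifold of Euclidean space is minimal, in any codimension and with no assumption on the mean curvature. For $k=3$ and dimension at least two, this last result also holds in hyperbolic space.

## 1. Introduction

Manifolds are smooth, connected and without boundary. We write $\Delta=\operatorname{tr}\nabla^2$, both on functions and on sections of vector bundles. For an isometric immersion $x$ of $M^n$, let $\tau=n\vec H$ be the trace of the second fundamental form. In $\mathbb R^N$ we have $\tau=\Delta x$, and $x$ is *$k$-harmonic* if
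$$\Delta^{m}\tau=0,\qquad m:=k-1\ge 1 .$$
The case $k=3$ is called *triharmonic*. Maeta [M1] conjectured that $k$-harmonic submanifolds of $\mathbb R^N$ are minimal. The case $k=2$ is Chen's conjecture.

### Known results

**Without further hypotheses.** Wang [W] and Fu–Hong–Yang [FHY] recently proved Chen's conjecture for hypersurfaces. For all $k\ge3$ and $n\ge3$, Fu–Luo–Yang [FLY] disproved Maeta's conjecture. Their simplest example is the triharmonic cone
$$\{(y,\sqrt2\,|y|):0\neq y\in\mathbb R^3\}\subset\mathbb R^4. \tag{1}$$
Their examples are incomplete and not CMC, so they leave the CMC and global versions of the conjecture open.

**The CMC case.** Montaldo–Oniciuc–Ratto [MOR] proved minimality in nonpositively curved space forms for triharmonic surfaces, and for $k$-harmonic hypersurfaces whose shape operator has constant norm. Extending work of Chen–Guan [CG], Fu–Yang [FY] proved that a CMC triharmonic hypersurface

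- of $\mathbb H^{n+1}$ is minimal;
- of $\mathbb S^{n+1}$ is minimal or has constant scalar curvature;
- of $\mathbb R^{n+1}$ is minimal, provided that $n=5$ or that the principal curvature $0$ has multiplicity at most one.

Early partial answers are due to Maeta [M2]. I could not consult that paper, and I recall that its abstract announces minimality of CMC triharmonic hypersurfaces. However, [CG] and [FY] treat the unrestricted Euclidean case as open, and the account in [FLY] (November 2026) still stops at $\mathbb R^6$.

**The global case.** Akutagawa–Maeta [AM] proved that properly immersed biharmonic submanifolds of $\mathbb R^N$ are minimal. For $k\ge3$, minimality is known for complete submanifolds under integrability assumptions [MNU, NU, M3].

### New results

**Theorem A.** *For every $n$, every CMC triharmonic hypersurface of $\mathbb R^{n+1}$ is minimal.*

Together with [FY], this shows that every CMC triharmonic hypersurface of a space form of curvature $c\le0$ is minimal.

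**Theorem B.** *Let $k\geq 2$ be arbitrary. A CMC $k$-harmonic hypersurface $M^n$ of $\mathbb R^{n+1}$ is minimal if either*

1. *$M$ is complete, or*
2. *$n=2$.*

**Theorem C.** *Let $M^n$ be a $k$-harmonic submanifold of $\mathbb R^N$ with $k\ge2$, or a triharmonic submanifold of $\mathbb H^N$ with $n\ge2$. Then $M$ is minimal if either*

1. *the immersion is proper, or*
2. *$M$ is complete and $\operatorname{Ric}\ge-K(1+d^2+|\tau|^2)$, where $K$ is a constant and $d$ is the intrinsic distance to a fixed point.*

The cone (1) is properly embedded in $\mathbb R^4\setminus\{0\}$. So Theorem C(1) fails if properness is lost at even one point.

I do not settle the incomplete CMC case when $k\ge4$ and $n\ge3$, and I do not improve the spherical theorem of [FY].

**Notation.** For a hypersurface of $\mathbb R^{n+1}$ with unit normal $\nu$, put $A=-d\nu$, $h=\operatorname{tr}A$ and $S=|A|^2$. Then
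$$\tau=h\nu,\qquad \Delta\nu=-\nabla h-S\nu,\qquad S\ge h^2/n. \tag{2}$$
A nonminimal CMC hypersurface has the global unit normal $\nu=\tau/|\tau|$. It is $k$-harmonic exactly when $\Delta^m\nu=0$.

## 2. Proof of Theorem A

Suppose that $h$ is a nonzero constant. By (2), $\Delta^2\nu=(S^2-\Delta S)\nu+2A\nabla S$. Hence
$$\Delta S=S^2,\qquad A\nabla S=0. \tag{3}$$
Since $S>0$, the gradient $\nabla S$ cannot vanish on a nonempty open set. So on the open set where $A$ has maximal rank, the distribution $D=\ker A$ has constant dimension $\ell\ge1$.

We use the classical theorem on relative nullity [DT]: where $D$ has constant dimension, it is integrable and its leaves are open pieces of affine subspaces. The normal $\nu$ is constant on each leaf. We can therefore parametrize an open piece of $M$ by
$$X(u,t)=c(u)+\sum_{a=1}^{\ell}t_a\xi_a(u),\qquad (u,t)\in\mathbb R^{n-\ell}\times\mathbb R^\ell\ \text{ small}.$$
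Here $c$ parametrizes a transversal to $D$, and $\xi_1,\dots,\xi_\ell$ is an orthonormal frame of $D$ along $c$. The normal is $\nu=\nu(u)$.

Fix $u$. The matrices $g_{ij}=\langle\partial_iX,\partial_jX\rangle$ and $b_{ij}=\langle\partial_i\partial_jX,\nu(u)\rangle$ are polynomial in $t$, so they are defined for all $t\in\mathbb R^\ell$. Put $G=\det g$. Then $S=\operatorname{tr}\big((g^{-1}b)^2\big)$ is a rational function of $t$.

The rational identity $\operatorname{tr}(g^{-1}b)=h$ holds for small $t$, hence identically. Wherever $G\ne0$, the Gram matrix $g$ is positive definite, so $g^{-1}b$ has real eigenvalues. Thus
$$S(t)\ge h^2/n\qquad\text{for all }t\in\mathbb R^\ell\text{ with }G(t)\ne0. \tag{4}$$

Since $\nabla S\in D$ and the fields $\partial_{t_a}$ form an orthonormal frame of $D$, we have $\nabla S=\sum_a(\partial_{t_a}S)\,\partial_{t_a}$. Taking the divergence, (3) becomes
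$$S^2=\sum_a\Big(\partial_{t_a}^2S+\frac{\partial_{t_a}G}{2G}\,\partial_{t_a}S\Big). \tag{5}$$
This too is an identity of rational functions of $t$.

Define the degree of a rational function as the degree of its numerator minus that of its denominator. A partial derivative lowers the degree by at least one. So (5) gives $2\deg S\le\deg S-2$, that is, $\deg S\le-2$. Then $S\to0$ at infinity along a generic ray, which contradicts (4). $\square$

## 3. Two tools

The first lemma says that a nilpotent dissipative operator is zero. It is a form of the Landau–Kallman–Rota principle.

**Lemma 1.** *Let $\|\cdot\|$ be a seminorm on the real polynomials in $T$ of degree at most $m$. Suppose that $\|T^m\|=0$ and*
$$\|P\|\le\|(1-sT)P\|\qquad\text{whenever } s>0,\ \deg P<m. \tag{6}$$
*Then $\|T^j\|=0$ for $1\le j\le m$.*

*Proof.* Let $P_s=\sum_{j<m}s^jT^j$. Then $\|P_s\|\le\|1-s^mT^m\|=\|1\|$ for all $s>0$. If $j\ge1$ were the largest index with $\|T^j\|>0$, then $s^{-j}\|P_s\|\to\|T^j\|>0$ as $s\to\infty$, a contradiction. $\square$

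The second tool combines the Omori–Yau maximum principle with the usual point-selection argument.

Let $\gamma:M\to[0,\infty)$ be continuous and proper, and put $M_t=\{\gamma\le t\}$. Fix $t_0>0$ with $M_{t_0}\neq\emptyset$, and let $q:[t_0,\infty)\to(0,\infty)$ be nondecreasing. Call $(\gamma,q)$ *admissible* if there is a constant $\beta>0$ with the following property. Near each point $p$ with $\gamma(p)\ge t_0$ there is a smooth function $\tilde\gamma\ge\gamma$ such that
$$\tilde\gamma(p)=\gamma(p),\qquad|\nabla\tilde\gamma|(p)\le1,\qquad\Delta\tilde\gamma(p)\le\beta\,q(\gamma(p)).$$

We need two examples. In both, additive constants are absorbed using $q\ge q(t_0)>0$.

**(a)** Let $M$ be properly immersed in $\mathbb R^N$ or $\mathbb H^N$, with $|\tau|\le q(t)$ on $M_t$ for all $t\ge t_0$. Here $\gamma=\sqrt{1+r^2}$ in $\mathbb R^N$ and $\gamma=\log\cosh r$ in $\mathbb H^N$, where $r$ is the ambient distance to a point. The ambient gradient of $\gamma$ has norm at most $1$, and its ambient Hessian is at most the metric. So $\Delta\gamma\le n+|\tau|$, and $(\gamma,q)$ is admissible.

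**(b)** Let $M$ be complete, let $\gamma=\log(1+d)$, and suppose that $\operatorname{Ric}\ge-K(e^{2t}+q(t)^2)$ on $M_t$ for all $t\ge t_0$. Given $p$ with $\gamma(p)=t\ge t_0$, let $o'$ be the midpoint of a minimizing geodesic from the base point to $p$. Following Calabi, put $\tilde d=d(p)/2+\operatorname{dist}(o',\cdot)$. This function is smooth near $p$, and $\tilde d\ge d$ with equality at $p$. Laplacian comparison along the geodesic gives
$$\Delta\tilde d(p)\le C\big(1/d(p)+e^t+q(t)\big).$$
Since $1+d(p)=e^t\geq e^{t_0}$, the function $\tilde\gamma=\log(1+\tilde d)$ shows that $(\gamma,q)$ is admissible.

Now fix an admissible pair. For each integer $i\ge1$ there is $t_i\ge t_0+i$ such that
$$q(t_i+i/q_i)\le2q_i,\qquad q_i:=q(t_i). \tag{7}$$
Otherwise, iterate $t\mapsto t+i/q(t)$ starting from $t_0+i$. The value of $q$ at least doubles at each step. So the iterates stay bounded while $q\to\infty$, which is impossible because $q$ is finite and nondecreasing.

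Put $\gamma_i=q_i(\gamma-t_i)$ and $\Delta_i=q_i^{-2}\Delta$. For a sequence $(u_i)$ of smooth nonnegative functions on $M$, set
$$u^*=\sup_{R>0}\ \limsup_{i\to\infty}\ \max_{\{\gamma_i\le R\}}u_i .$$

**Lemma 2.** *Suppose that $u^*<\infty$, and let $\varepsilon>0$. Then there is $R>0$ such that, for infinitely many $i$, some point $p_i$ satisfies*
$$\gamma_i(p_i)\le R+1,\qquad u_i(p_i)>u^*-\varepsilon,\qquad\Delta_iu_i(p_i)\le6(1+\beta)\varepsilon .$$

*Proof.* By the definition of $u^*$, there is $R>0$ such that for infinitely many $i\ge R+1$,
$$\max_{\{\gamma_i\le R\}}u_i>u^*-\varepsilon/2,\qquad\max_{\{\gamma_i\le R+1\}}u_i<u^*+\varepsilon/2 .$$
Let $\chi(y)=\max(y,0)^3$, and let $p_i$ maximize $u_i-\varepsilon\chi(\gamma_i-R)$ on the compact set $\{\gamma_i\le R+1\}$. The maximum exceeds $u^*-\varepsilon/2$. Hence $u_i(p_i)>u^*-\varepsilon$ and $\gamma_i(p_i)<R+1$, so $p_i$ is an interior maximum.

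If $\gamma_i(p_i)<R$, then $\Delta_iu_i(p_i)\le0$. Otherwise replace $\gamma$ by $\tilde\gamma$ near $p_i$. This preserves the local maximum, because $\chi$ is nondecreasing. By (7), at $p_i$,
$$\Delta_iu_i\le\varepsilon\big(\chi''|\nabla\tilde\gamma|^2+\chi'q_i^{-1}\Delta\tilde\gamma\big)\le\varepsilon(6+6\beta).\qquad\square$$

Let $(\sigma_i)$ be a sequence of sections of a vector bundle with a metric and a metric connection. Define the seminorm, possibly infinite,
$$\|(\sigma_i)\|=\sup_{R>0}\ \limsup_{i\to\infty}\ \max_{\{\gamma_i\le R\}}|\sigma_i|.$$
If it is finite, then
$$\|(\sigma_i)\|\le\|(\sigma_i-s\Delta_i\sigma_i)\|\qquad\text{for all }s>0. \tag{8}$$
To see this, evaluate
$$\langle\sigma_i-s\Delta_i\sigma_i,\sigma_i\rangle\ge|\sigma_i|^2-\tfrac s2\Delta_i|\sigma_i|^2$$
at the points given by Lemma 2 for $u_i=|\sigma_i|^2$. Apply Cauchy–Schwarz, let $i\to\infty$, and then let $\varepsilon\to0$.

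## 4. Complete hypersurfaces: proof of Theorem B(1)

Theorem B(1) follows from a stronger statement, which does not assume CMC.

**Proposition 3.** *A complete oriented hypersurface of $\mathbb R^{n+1}$ with $\Delta^m\nu=0$ for some $m\geq1$ is totally geodesic.*

*Proof.* We may assume $m\ge2$. Suppose that $S\not\equiv0$. Put $\gamma=\log(1+d)$ and
$$q(t)=\max_{M_t}\ \max_{1\le j<m}|\Delta^j\nu|^{1/(2j)} .$$
By (2), $S\le|\Delta\nu|\le q(t)^2$ on $M_t$. So $q(t_0)>0$ for some $t_0>0$. The Gauss equation gives
$$\operatorname{Ric}=hA-A^2\ge-(\sqrt n+1)\,q(t)^2\quad\text{on }M_t.$$
Hence $(\gamma,q)$ is admissible by (b).

For $\deg P\le m$, define $\|P\|=\|(P(\Delta_i)\nu)\|$. By (7), $\|T^j\|\le4^j$ for $j<m$. Also $\|T^m\|=0$, and (8) gives (6). By Lemma 1, $\|T^j\|=0$ for $1\le j<m$.

On the other hand, by the definition of $q_i$, for each $i$ there is $j\in\{1,\dots,m-1\}$ with $\max_{\{\gamma_i\le0\}}|\Delta_i^j\nu|=1$. Some $j$ occurs for infinitely many $i$, and then $\|T^j\|\ge1$. This is a contradiction. $\square$

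Completeness is needed in Proposition 3. On the minimal cone in $\mathbb R^4$ over the Clifford torus, with $r=|x|$, we have $\Delta\nu=-2r^{-2}\nu$ and $\Delta r^{-2}=2r^{-4}$. Since $\nu$ is constant along rays, $\Delta^2\nu=0$.

## 5. Proof of Theorem C

Suppose that $\tau\not\equiv0$. We regard $\tau$ as a section of the pulled-back ambient tangent bundle. Take $\gamma$ as in (a) under hypothesis (1), and as in (b) under hypothesis (2). Put
$$q(t)=\max_{M_t}\ \max_{0\le j<m}|\Delta^j\tau|^{1/(2j+1)},$$
and choose $t_0>0$ with $q(t_0)>0$. Then $(\gamma,q)$ is admissible.

Let $\sigma_i=\tau/q_i$, and define $\|P\|=\|(P(\Delta_i)\sigma_i)\|$. As in Section 4, (7) and the definition of $q_i$ give
$$\|T^j\|\le2^{2j+1}\quad(0\le j<m),\qquad\max_{0\le j<m}\|T^j\|\ge1. \tag{9}$$

**Claim.** $\|T^m\|\ne0$.

Suppose that $\|T^m\|=0$. By (8) and Lemma 1, $\|T^j\|=0$ for $1\le j\le m$. Since $\tau$ is normal, $\sum_a\langle\nabla_{e_a}\tau,e_a\rangle=-|\tau|^2$ for an orthonormal tangent frame $(e_a)$. Hence $|\nabla\tau|^2\ge|\tau|^4/n$, and so
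$$\tfrac12\Delta_i|\sigma_i|^2\ge\tfrac1n|\sigma_i|^4-|\sigma_i|\,|\Delta_i\sigma_i| .$$
Lemma 2 with $u_i=|\sigma_i|^2$ gives $\|1\|^4\le n\|1\|\,\|T\|=0$. This contradicts (9) and proves the claim.

**The Euclidean case.** Here $\Delta^m\tau=0$, which contradicts the claim.

**The hyperbolic case.** Here $m=2$. Put $V=\Delta\tau$, and let $V^\top$ be its tangential part. In ambient curvature $-1$, the triharmonic equation for an isometric immersion [MNU, Corollary 2.3] reads, in our sign convention,
$$\Delta V=nV-V^\top-|\tau|^2\tau. \tag{10}$$
By (7), $|\Delta^2\tau|\le n|V|+|\tau|^3\le8(n+1)q_i^3$ on $\{\gamma_i\le i\}$. If $q$ were unbounded, then $q_i\to\infty$. Since $\Delta_i^2\sigma_i=q_i^{-5}\Delta^2\tau$, we would get $\|T^2\|=0$, contrary to the claim. So $q$, $\tau$ and $V$ are bounded.

Consider the bounded function
$$\Phi=\tfrac n2|\tau|^2-\langle\tau,V\rangle+|V|^2+\tfrac12|\tau|^4\ \ge\ \tfrac12|\tau|^2 .$$
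By (10) and $\langle\tau,V^\top\rangle=0$,
$$\begin{aligned}
\Delta\big(\tfrac n2|\tau|^2\big)&=n|\nabla\tau|^2+n\langle\tau,V\rangle,\\
-\Delta\langle\tau,V\rangle&=-2\langle\nabla\tau,\nabla V\rangle-|V|^2-n\langle\tau,V\rangle+|\tau|^4,\\
\Delta|V|^2&=2|\nabla V|^2+2n|V|^2-2|V^\top|^2-2|\tau|^2\langle\tau,V\rangle,\\
\Delta\big(\tfrac12|\tau|^4\big)&\ge2|\tau|^2\langle\tau,V\rangle .
\end{aligned}$$
The gradient terms have nonnegative sum. Therefore
$$\Delta\Phi\ge|\tau|^4+(2n-3)|V|^2\ge|\tau|^4+|V|^2 .$$

Apply Lemma 2 with $u_i=\Phi$. Since $t_i\to\infty$, we have $u^*=\sup\Phi$. Since the $q_i$ are bounded, we obtain a sequence of points along which $\Phi\to\sup\Phi$ and $\limsup\Delta\Phi\le0$. Along it, $|\tau|\to0$ and $|V|\to0$. Hence $\sup\Phi=0$ and $\tau\equiv0$, a contradiction. $\square$

## 6. Surfaces: proof of Theorem B(2)

Without completeness, Lemma 2 is unavailable. We instead apply a maximum principle on the space of all formal power series solutions. We may assume $m\ge2$.

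A *formal surface* is a pair $f,w\in\mathbb R[[y_1,y_2]]$ with $w^2=1+|\partial f|^2$. We regard it as the graph $x=(y,f)$ with normal $\nu=(-\partial f,1)/w$. The quantities $h$ and $|\nabla^lA|^2$, the components of $\Delta^j\nu$, and all their partial derivatives are universal polynomials over $\mathbb Q$ in $w^{-1}$ and the $\partial^\alpha f$. The usual identities of surface theory hold formally.

By a rigid motion and the formal inverse function theorem, any formal surface can be *normalized* so that $f(0)=0$, $\partial f(0)=0$ and $w(0)=1$. This does not change scalar invariants at the origin.

Let $\mathcal S$ be the set of normalized formal surfaces satisfying
$$h=1,\qquad\Delta^m\nu=0,$$
with the topology of coefficientwise convergence. After scaling, the Taylor series of a nonminimal CMC $k$-harmonic surface lies in $\mathcal S$. So it suffices to assume $\mathcal S\ne\emptyset$ and reach a contradiction.

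### Step 1. Low derivatives of $A$ control all derivatives

*For a formal CMC surface with $\Delta^m\nu=0$, put $\rho=\max_{0\le l\le m-2}|\nabla^lA(0)|^{1/(l+1)}$. Then*
$$|\nabla^lA(0)|\le C(l,m)\,\rho^{l+1}\qquad\text{for all }l\geq 0. \tag{11}$$

On a CMC surface we have
$$\nabla\nu=-dx\circ A,\qquad\nabla dx=A\otimes\nu,\qquad\Delta\nu=-S\nu,\qquad\Delta\,dx=-dx\circ A^2 .$$
Simons' identity is $\Delta A=(\operatorname{tr}A)A^2-SA$. Commuting derivatives and using the Gauss equation, $\Delta\nabla^lA$ is a linear combination of contractions of tensors $\nabla^aA\otimes\nabla^bA\otimes\nabla^cA$ with $a+b+c=l$.

It follows by induction on $j\ge1$ that
$$\Delta^j\nu=-2^{j-1}|\nabla^{j-1}A|^2\nu+E_j. \tag{12}$$
Here $E_j$ is a universal linear combination of contractions of $\nabla^{l_1}A\otimes\dots\otimes\nabla^{l_r}A$ with $\nu$ or $dx$, where
$$r\ge3,\qquad l_a\le j-1,\qquad\sum_a(l_a+1)=2j .$$
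Indeed, $E_1=0$. When $\Delta$ is applied to a product, either it acts on one factor, or $\nabla$ acts once on each of two factors. By the rules above, the highest order of a derivative of $A$ rises by at most one, and $\sum_a(l_a+1)$ rises by two. The number $r$ increases unless $\nabla$ acts on two of the factors $\nabla^{l_a}A$. This gives the induction step.

Now let $j\ge m$, and assume (11) for $l\le j-2$. Each term of $E_j$ contains at most one factor $\nabla^{j-1}A$, since two such factors would already contribute $2j$ to the sum. As $\Delta^j\nu=0$, equation (12) shows that $Y=|\nabla^{j-1}A(0)|$ satisfies $Y^2\le C(\rho^jY+\rho^{2j})$. This proves (11) by induction.

For a normalized surface and $|\alpha|=l+2$, the number $\partial^\alpha f(0)$ is a component of $\nabla^lA(0)$ plus a universal polynomial in lower derivatives of $f$ at $0$. So a bound on $\rho$ bounds every Taylor coefficient of $f$.

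### Step 2. A formal minimal surface with $\Delta^m\nu=0$ is a plane

Normalize the surface and take a formal isothermal coordinate $z$. One exists by Borel's lemma and the classical existence theorem. After interchanging $z$ and $\bar z$ if necessary, the Weierstrass representation gives
$$x_z=\varphi\cdot\big(1-\psi^2,\ i(1+\psi^2),\ 2\psi\big),\qquad\varphi,\psi\in\mathbb C[[z]],\quad\varphi(0)\ne0,\quad\psi(0)=0 .$$
With $\Omega=1+\psi\bar\psi$, we have
$$\Delta=(\varphi\bar\varphi\,\Omega^2)^{-1}\partial_z\partial_{\bar z},\qquad\nu_3=2\Omega^{-1}-1 .$$
If $\psi=0$, the surface is a plane. Suppose that $\psi\ne0$.

Let $\mathcal T\subset\mathbb C((z))((\bar z))$ be the ring of *finite* sums of products $a(z)b(\bar z)$ of formal Laurent series. It is closed under $\partial_z$ and $\partial_{\bar z}$, and
$$U=\frac{\psi\psi'\,\overline{\psi\psi'}}{\varphi\bar\varphi}$$
is a unit of $\mathcal T$. For $F\in\mathcal T$ and $r\ge1$, direct differentiation gives
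$$\Delta(F\Omega^{-r})\in\big(r(r+1)UF+\Omega\mathcal T\big)\Omega^{-r-4}.$$
Iterating, $\Delta^m(\Omega^{-1})=(cU^m+\Omega F)\Omega^{-1-4m}$ for some $c>0$ and $F\in\mathcal T$. Since $\Delta^m\nu_3=0$, it follows that $\Omega^{-1}=-F/(cU^m)\in\mathcal T$.

For any element of $\mathcal T$, the coefficients of the powers of $\bar z$ span a finite-dimensional subspace of $\mathbb C((z))$. Let $e\ge1$ be the order of vanishing of $\psi$. In $\Omega^{-1}=\sum_r(-\psi\bar\psi)^r$, the coefficient of $\bar z^{re}$ is a polynomial in $\psi$ of degree exactly $r$. These coefficients are linearly independent, a contradiction.

### Step 3. $\mathcal S$ is compact

Each Taylor coefficient of $h$ and of $\Delta^m\nu$ is a polynomial in finitely many Taylor coefficients of a normalized $f$. So $\mathcal S$ is closed, and by Step 1 it suffices to bound $\rho$ on $\mathcal S$.

Suppose that $\rho\to\infty$ along a sequence in $\mathcal S$. Rescale each surface so that $\rho=1$. The equation $\Delta^m\nu=0$ is preserved, and the constant mean curvatures tend to $0$. By Step 1, a subsequence converges coefficientwise. The limit is a formal minimal surface with $\Delta^m\nu=0$ and $\rho=1$, which contradicts Step 2.

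### Step 4. A maximum principle on $\mathcal S$

*Let $P$ be a real polynomial and put $F=|P(\Delta)\nu|^2$. If $(f,w)\in\mathcal S$ maximizes $F(0)$ over $\mathcal S$, then $\Delta F(0)\le0$.*

The series $f$ need not converge, so we cannot simply move the base point. We use instead the leader argument of Ritt and Kolchin and an embedding argument of Artin–Lang type.

Let $\mu=F(0)$, and suppose that $\Delta F(0)>0$.

*An ordering.* The lowest homogeneous part of $F-\mu$ is a nonzero linear form or a quadratic form of positive trace. After a rotation, it is positive at $(1,0)$. Call a nonzero series positive if its first nonzero coefficient is positive, where monomials are listed by total degree and then by the exponent of $y_2$. This makes the fraction field $L$ of $\mathbb R[[y_1,y_2]]$ an ordered extension of $\mathbb R$ in which $F>\mu$.

*A finitely generated subfield.* Let $\mathbb F\subset\mathbb R$ be the countable field generated by $\mu$ and the coefficients of $P$. Put
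$$\mathbb K=\mathbb F(w,\ \partial^\alpha f:\alpha\in\mathbb N^2)\subset L.$$
List the multi-indices by degree and then lexicographically, and let $\mathbb K_{<\alpha}$ be the field generated over $\mathbb F$ by the derivatives of $f$ that precede $\partial^\alpha f$.

Call $\alpha$ *algebraic* if $\partial^\alpha f$ is algebraic over $\mathbb K_{<\alpha}$. The derivation $\partial_j$ maps $\mathbb K_{<\alpha}$ into $\mathbb K_{<\alpha+e_j}$. So if $\alpha$ is algebraic, differentiating the minimal equation of $\partial^\alpha f$ gives
$$\partial^{\alpha+e_j}f\in\mathbb K_{<\alpha+e_j}\qquad(j=1,2).$$
By Dickson's lemma, only finitely many algebraic indices are minimal for the componentwise order. Hence, for all large $|\alpha|$, the derivative $\partial^\alpha f$ either lies in $\mathbb K_{<\alpha}$ or is transcendental over it. Also, $w$ is algebraic over $\mathbb F(\partial_1 f,\partial_2f)$. Therefore $\mathbb K$ is a purely transcendental extension of a subfield $\mathbb K_0$ that is finitely generated over $\mathbb F$ and contains $w$ and $F$.

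*An embedding in $\mathbb R$.* Write $\mathbb K_0=\mathbb F(t)(\theta)$, where $t=(t_1,\dots,t_d)$ is a transcendence basis and $\theta$ has minimal polynomial $p(t,\cdot)$. Write $F=G(t,\theta)$, where $G(t,\cdot)$ is a polynomial over $\mathbb F(t)$. Consider the conditions
$$p=0,\qquad\partial_\theta p\ne0,\qquad G>\mu,\qquad\text{all denominators in $p$ and $G$ are nonzero}.$$
They have a solution in the real closure of $L$. By Tarski's transfer principle, they have a solution in $\mathbb R^{d+1}$.

By the implicit function theorem and the countability of $\mathbb F$, we may perturb this real solution so that its $t$-coordinates are algebraically independent over $\mathbb F$. It then defines an $\mathbb F$-embedding $\iota:\mathbb K_0\to\mathbb R$ with $\iota(F)>\mu$. Since $\mathbb R$ has infinite transcendence degree over every countable subfield, $\iota$ extends to $\mathbb K$.

*A new solution.* Put
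$$\tilde f=\sum_\alpha\iota(\partial^\alpha f)\,\frac{y^\alpha}{\alpha!},$$
and let $\tilde w$ be the square root of $1+|\partial\tilde f|^2$ with $\tilde w(0)=\iota(w)$. For every polynomial expression $E$ over $\mathbb F$ in $w^{-1}$ and the $\partial^\alpha f$, the corresponding expression for $(\tilde f,\tilde w)$ has value $\iota(E)$ at the origin.

Applying this to all partial derivatives of $h-1$ and $\Delta^m\nu$ shows that $(\tilde f,\tilde w)$ satisfies $h=1$ and $\Delta^m\nu=0$. Applying it to $F$ gives $\tilde F(0)=\iota(F)>\mu$. After normalization, this contradicts the maximality of $\mu$.

### Step 5. Conclusion

By Step 3,
$$\|P\|=\max_{\mathcal S}\,|P(\Delta)\nu|(0)$$
defines a seminorm on polynomials, and $\|T^m\|=0$. On a surface attaining this maximum, put $\sigma=P(\Delta)\nu$. By Step 4,
$$\langle\Delta\sigma,\sigma\rangle(0)\le\tfrac12\Delta|\sigma|^2(0)\le0.$$
Hence $|\sigma-s\Delta\sigma|(0)\ge|\sigma|(0)$ for $s>0$, which proves (6). Lemma 1 gives $\|T\|=0$. But by (2), $|\Delta\nu|(0)=S(0)\ge\frac12$ on $\mathcal S$. This contradiction proves Theorem B(2). $\square$

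Step 2 is the only step that needs $n=2$. The Clifford cone of Section 4 shows that it fails for $n=3$.
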